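\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hei}{\mathbb{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Conformal optimization of sub-Laplacian eigenvalues\\ on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the contact forms of fixed volume that maximize the $k$-th eigenvalue of the sub-Laplacian on a closed strictly pseudoconvex CR manifold of dimension $2n+1$. For all $k$ and $n$, we prove that the supremum is attained unless it can be approached by splitting off a CR sphere. The maximizer is a possibly degenerate contact form induced by a H\"older continuous subelliptic $(2n+2)$-harmonic map to a Hilbert sphere. In dimension three we show that splitting is exceptional: on every closed contact manifold and for every $k$, a maximizer exists for a $C^0$-open and dense set of CR structures. The proof of this last statement uses inner functions in the ball of $\C^2$.
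\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $(M,H,J)$ be a closed connected strictly pseudoconvex CR manifold of dimension $2n+1\geq3$. Thus $H=\ker\theta$ is a contact distribution, and $J$ is a complex structure on $H$ for which $d\theta(\cdot,J\cdot)$ is a metric on $H$. The integrability of $J$ will play no role. The contact form $\theta$ determines a horizontal gradient $\nabla$ and a volume form $\theta\wedge(d\theta)^n$, against which all integrals are taken. The sub-Laplacian is the operator of the quadratic form $\int|\nabla\phi|^2$. Its spectrum is discrete,
\[
 0=\lambda_0(\theta)<\lambda_1(\theta)\le\lambda_2(\theta)\le\cdots\nearrow\infty .
\]
Every other compatible contact form is $f\theta$ with $f>0$, and its eigenvalues are
\begin{equation}\label{eq:minmax}
 \lambda_k(f)=\inf_{E}\ \sup_{\phi\in E\setminus\{0\}}
 \frac{\int f^{n}|\nabla\phi|^2}{\int f^{n+1}\phi^2},
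\end{equation}
where $E$ runs over the $(k+1)$-dimensional subspaces of $C^\infty(M)$. We consider the scale invariant problem
\[
 \Lambda_k(M)=\Lambda_k(M,J)=\sup_{0<f\in C^\infty(M)}\overline\lambda_k(f),
 \qquad\text{where }\ \overline\lambda_k(f):=\lambda_k(f)^{n+1}\int f^{n+1}.
\]

The numbers $\Lambda_k(M)$ form the CR counterpart of the conformal spectrum of Colbois and El~Soufi~\cite{CE}. Upper bounds for them were obtained by Kokarev~\cite{Kok} and by Hassannezhad and Kokarev~\cite{HK}, and critical contact forms were studied by Aribi, Dragomir and El~Soufi~\cite{ADE}. On the standard sphere $\Sph=\Sph^{2n+1}$, the standard form maximizes $\overline\lambda_1$, see~\cite{Kok}. To our knowledge, no general existence theorem for maximizers has been available, even for $k=1$.

The Riemannian problem is much better understood. On surfaces, the conformal supremum is attained unless spheres bubble off, by the work of Nadirashvili--Sire~\cite{NS}, Petrides~\cite{Pet14,Pet18} and Karpukhin--Nadirashvili--Penskoi--Polterovich~\cite{KNPP22}; a shorter proof is given in~\cite{Vin25}. In dimension $m\ge3$, critical metrics come from $m$-harmonic maps to spheres~\cite{KM}, and existence theorems are due to Petrides~\cite{Pet22} and Vinokurov~\cite{Vin26}. In that setting one can use the $C^{1}$ regularity theory of $m$-harmonic maps. In the present paper we solve the existence problem on CR manifolds by an argument that needs no pointwise gradient estimate.

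\subsection{Existence and regularity of maximizers}

Throughout the paper,
\[
 p=2n+2,\qquad q=\frac{n+1}{n},\qquad\text{so that}\quad \frac1q+\frac2p=1 .
\]
The exponent $p$ is the homogeneous dimension of $M$, and $\int|\nabla\phi|^p$ does not depend on the choice of $\theta$. Let $\Sph^\infty$ be the unit sphere of $\ell^2$. A map $\Phi\colon M\to\Sph^\infty$ with $|\nabla\Phi|\in L^p$ is called \emph{$p$-harmonic} if
\begin{equation}\label{eq:pharm}
 \int|\nabla\Phi|^{p-2}\langle\nabla\Phi,\nabla\phi\rangle=\int|\nabla\Phi|^{p}\,\Phi\,\phi
 \qquad\text{for all }\phi\in C^\infty(M).
\end{equation}
A \emph{generalized contact form} is $f\theta$ with $0\le f\in L^{n+1}(M)$ and $f\not\equiv0$. Its eigenvalues are defined by~\eqref{eq:minmax}, a quotient with zero denominator being $+\infty$. Allowing such forms does not change $\Lambda_k(M)$, see Lemma~\ref{lem:smooth}. Note that $\Lambda_0(M)=0$.

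\begin{theorem}\label{thm:main}
Let $M$ be a closed connected strictly pseudoconvex CR manifold of dimension $2n+1$, and let $k\ge1$. Then
\begin{equation}\label{eq:gap}
 \Lambda_k(M)\ \ge\ \max_{1\le b\le k}\big\{\Lambda_{k-b}(M)+\Lambda_b(\Sph)\big\}.
\end{equation}
If \eqref{eq:gap} is strict, then $\Lambda_k(M)$ is attained by a generalized contact form $f\theta$. More precisely, there is a H\"older continuous $p$-harmonic map $\Phi\colon M\to\Sph^\infty$ such that $f=|\nabla\Phi|^2$ lies in $L^s$ for some $s>n+1$ and
\[
 \lambda_k(f)=1,\qquad \Lambda_k(M)=\overline\lambda_k(f)=\int_M|\nabla\Phi|^{p}.
\]
For $M=\Sph$, the same conclusion holds as soon as $\Lambda_k(\Sph)>\Lambda_{k-b}(\Sph)+\Lambda_b(\Sph)$ for all $1\le b\le k-1$.
\end{theorem}

Induction on $k$ gives a statement with no hypothesis.

\begin{corollary}
For every $M$ and $k\ge1$ there is a decomposition $k=k_0+k_1+\dots+k_l$ with $k_0\ge0$, $l\ge0$ and $k_1,\dots,k_l\ge1$ such that
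\[
 \Lambda_k(M)=\Lambda_{k_0}(M)+\Lambda_{k_1}(\Sph)+\dots+\Lambda_{k_l}(\Sph),
\]
and every nonzero term on the right is attained as in Theorem~\ref{thm:main}.
\end{corollary}

\subsection{Applications}

For the first eigenvalue the threshold is explicit.

\begin{corollary}\label{cor:first}
One always has $\Lambda_1(M)\ge(2\pi n)^{n+1}$. If $\overline\lambda_1>(2\pi n)^{n+1}$ for some contact form on $M$, then $\Lambda_1(M)$ is attained.
\end{corollary}

On surfaces, the analogue of \eqref{eq:gap} can be an equality for all conformal structures: on the two-sphere this happens for every $k$, and there is no maximizer when $k\ge2$, see~\cite{KNPP21}. The same holds in the equilateral class of the torus for $k=2$, see~\cite{Pig,Kang}. The horizontal bundle of a CR $3$-manifold also has rank two, but the behavior is the opposite one.

For two CR structures $J,J'$ compatible with $\theta$, let $\dist(J,J')$ be the least $\delta\ge0$ such that their metrics $g,g'$ on $H$ satisfy $e^{-\delta}g\le g'\le e^{\delta}g$. This distance does not depend on $\theta$ and defines the $C^0$ topology.

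\begin{theorem}\label{thm:generic}
Let $(M,H)$ be a closed connected cooriented contact $3$-manifold, and let $k\ge1$. The smooth CR structures on $(M,H)$ for which \eqref{eq:gap} is strict form an open and dense set in the $C^0$ topology. In particular, for an open and dense set of CR structures, all of $\Lambda_1,\dots,\Lambda_k$ are attained.
\end{theorem}

\begin{remark}
We do not prove that the maximizing factor $f$ is continuous or positive, nor that $\Phi$ takes values in a finite-dimensional sphere. Already on surfaces the maximizing factor may have zeros. We also do not decide, for a given CR manifold, whether \eqref{eq:gap} is strict. The structures in Theorem~\ref{thm:generic} are not required to be embeddable.
\end{remark}

\subsection{Ideas of the proof}

\begin{enumerate}
\item We replace $f^n$ and $f^{n+1}$ by an independent weight $\alpha$ and potential $V$, and let $V$ change sign. Independent weights and $\ell^2$-valued eigenmaps appear in~\cite{Vin26}, and sign-changing potentials in~\cite{NS,GNS}. Averaging over contactomorphisms allows us to return to smooth contact forms.
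\item We maximize under an $L^\infty$ bound on $V$, as in~\cite{NS,KNPP22,Vin25}. This produces eigenmaps with values in the unit ball. They converge strongly off a finite set by a weighted version of the computation in~\cite[Section~3.2]{Vin25}, which is credited there in part to D.~Stern. The same identity gives the regularity of the limit.
\item Since potentials may change sign, the error made by a cut-off function can be put into the potential; compare~\cite[Section~3]{Kang}. One cut around each concentration point and an induction on $k$ then replace the construction of a bubble tree.
\item For Theorem~\ref{thm:generic}, we deform $\Sph^3$ by high powers of an inner function. This small deformation raises all eigenvalues by a definite factor. Once many small copies of the deformed sphere are placed in $M$, a standard bubble is never optimal.
\end{enumerate}

\section{Preliminaries}

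\subsection{Horizontal Sobolev spaces}\label{sec:sobolev}

Balls and Lipschitz functions refer to the Carnot--Carath\'eodory distance, and $W^{1,s}$ denotes the space of $\phi\in L^s$ with $|\nabla\phi|\in L^s$. We use the following standard facts; see~\cite{NSW,Jer,GN96,GN98,HaK}.
\begin{itemize}
\item A ball of radius $r\le\diam M$ has volume comparable to $r^p$.
\item Smooth functions are dense in $W^{1,s}$ for $1\le s<\infty$, and bounded functions have uniformly bounded approximants. An $L$-Lipschitz function satisfies $|\nabla\phi|\le L$, and it can be approximated by smooth functions uniformly and in $W^{1,p}$.
\item The Poincar\'e inequality holds, $W^{1,2}\subset L^{2q}$, and $W^{1,2}\subset L^2$ is compact. For $s>p$, the space $W^{1,s}$ embeds in a H\"older space.
\item On a small ball $B$ of radius $r$, with $\phi_B$ the mean value,
\begin{equation}\label{eq:SP}
 \Big(\frac1{|B|}\int_B|\phi-\phi_B|^p\Big)^{1/p}\le Cr\Big(\frac1{|B|}\int_{B}|\nabla\phi|^{p/2}\Big)^{2/p}.
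\end{equation}
\item Points have zero $p$-capacity. That is, every neighborhood of a point supports smooth functions $0\le\chi\le1$, equal to $1$ near the point, with $\|\nabla\chi\|_p$ arbitrarily small. Hence $C_c^\infty(M\setminus D)$ is dense in $W^{1,p}$ when $D$ is finite.
\end{itemize}
Inequality \eqref{eq:SP} also holds for $\ell^2$-valued maps: apply it to a Gaussian linear combination of the components and use Minkowski's integral inequality.

Let $\Hei$ be the Heisenberg group of dimension $2n+1$. The Cayley transform identifies it, as a CR manifold, with $\Sph$ minus a point, and its dilations are CR automorphisms. By Darboux's theorem and a linear symplectic change of variables, every $x\in M$ is the origin of a chart $U\subset\Hei$ in which $\theta$ is the Heisenberg form and $J_x$ is the Heisenberg structure. If $U$ is small, the two CR structures are at distance at most $\delta$ on $U$. We then call $U$ a \emph{$\delta$-chart}.

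We will also need Hersch's lemma on $\Sph$. For $a$ in the unit ball of $\C^{n+1}$, let $\gamma_a$ be the involutive automorphism exchanging $0$ and $a$, see~\cite[Chapter~2]{Rud}. Its Jacobian on $\Sph$ is
\begin{equation}\label{eq:jac}
 (1-|a|^2)^{n+1}\,|1-\langle z,a\rangle|^{-p}.
\end{equation}
As $a\to a_0\in\Sph$, one has $\gamma_a(z)\to a_0$ for $z\neq a_0$. By Brouwer's theorem, every finite absolutely continuous measure on $\Sph$ is therefore carried by some $\gamma_a$ to a measure with center of mass $0$.

\subsection{Weights and potentials}

A \emph{pair} $P=(\alpha,V)$ consists of a weight $0\le\alpha\in L^q$ and a real potential $V\in L^1$. Set
\[
 Q_P(\phi)=\int\alpha|\nabla\phi|^2-\int V\phi^2,\qquad
 F(P)=(n+1)\int V-n\int\alpha^q .
\]
We write $Q_P(\cdot,\cdot)$ for the associated bilinear form, and sum over the components for vector-valued maps. The index $\ind P$ is the maximal dimension of a subspace of $C^\infty(M)$ on which $Q_P$ is negative definite. If $\theta$ is replaced by $u\theta$ and $P$ by $(u^{-n}\alpha,u^{-n-1}V)$, then $Q_P$ and $F$ do not change. In this way pairs are transported by CR diffeomorphisms.

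Define the relaxed supremum
\[
 \Lambda_k^*(M)=\sup\{F(P):\ \ind P\le k\}.
\]
Testing with constants shows that $\int V\le0$ when $\ind P=0$, so $\Lambda_0^*=0$. If $\lambda_k(f)=1$, the pair $(f^n,f^{n+1})$ has index at most $k$ and $F=\overline\lambda_k(f)$. Hence $\Lambda_k\le\Lambda_k^*$. We will see in Section~\ref{sec:upper} that equality holds.

Maximizing $F(t\alpha,tV)$ over $t>0$ shows that $\Lambda_k^*$ is the least constant for which
\begin{equation}\label{eq:hom}
 \int V\le(\Lambda_k^*)^{\frac1{n+1}}\|\alpha\|_q\qquad\text{whenever }\ind(\alpha,V)\le k.
\end{equation}
It is finite by Proposition~\ref{prop:finite}. Changing $J$ by a distance at most $\delta$ is compensated by multiplying $\alpha$ by $e^\delta$. So \eqref{eq:hom} gives
\begin{equation}\label{eq:cont}
 \Lambda_k^*(M,J')\le e^{(n+1)\dist(J,J')}\Lambda_k^*(M,J).
\end{equation}
For the same reason,
\begin{equation}\label{eq:local}
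 F(P)\le e^{(n+1)\delta}\Lambda_b^*(\Sph)\quad\text{if $\ind P\le b$ and $P$ has compact support in a $\delta$-chart.}
\end{equation}

\begin{lemma}\label{lem:cut}
Let $P=(\alpha,V)$ be a pair and $0<\delta<1$. For a smooth $\chi\colon M\to[0,1]$ with $\|\nabla\chi\|_p\le\delta$, define
\[
 P_\chi=(\alpha_\chi,V_\chi)=\big((1+\delta)\chi^2\alpha,\ \chi^2V-(1+\delta^{-1})\alpha|\nabla\chi|^2\big).
\]
Then
\[
 \int V_\chi=\int\chi^2V+O(\delta),\qquad \int\alpha_\chi^q=\int\chi^{2q}\alpha^q+O(\delta),
\]
with constants depending only on $n$ and a bound for $\|\alpha\|_q$. If several such functions $\chi_i$ have disjoint supports, then $\sum_i\ind P_{\chi_i}\le\ind P$.
\end{lemma}

\begin{proof}
The estimates follow from $\int\alpha|\nabla\chi|^2\le\|\alpha\|_q\delta^2$. By Young's inequality, $Q_P(\chi\phi)\le Q_{P_\chi}(\phi)$. Thus $Q_P(\sum\chi_i\phi_i)\le\sum Q_{P_{\chi_i}}(\phi_i)$, which proves the last assertion.
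\end{proof}

\subsection{Smoothing by contactomorphisms}

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item[(a)] $\Lambda_k^*(M)$ is the supremum of $F$ over smooth pairs of index at most $k$ with $\alpha>0$.
\item[(b)] Every generalized contact form satisfies $\overline\lambda_k(f)\le\Lambda_k(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=(\alpha,V)$ have index at most $k$, write $V=V_+-V_-$, and fix a small $\delta>0$. We first find $\ell_1,\dots,\ell_k\in L^\infty$ such that
\begin{equation}\label{eq:finrank}
 (1-\delta)\int V_+\phi^2\le\int\alpha|\nabla\phi|^2+\int V_-\phi^2+\sum_i\Big(\int\ell_i\phi\Big)^2,\qquad\phi\in C^\infty(M).
\end{equation}
Let $\mathcal H$ be the Hilbert space obtained from $C^\infty(M)$ and the seminorm $\|\phi\|^2=\int\alpha|\nabla\phi|^2+\int|V|\phi^2$. Let $T\colon\mathcal H\to L^2(V_+)$ be the natural contraction. Then $Q_P(\phi)=\|\phi\|^2-2\|T\phi\|^2$. So the spectral projection of $T^*T$ for the interval $(\frac12,1]$ has rank at most $k$, and the same is true of the corresponding projection $\Pi$ of $TT^*$. Since $\|(1-\Pi)T\|^2\le\frac12$, we get $Q_P(\phi)\ge-2\|\Pi T\phi\|^2$. Approximate an orthonormal basis of the range of $\Pi$, in $L^2(V_+)$, by functions $e_i$ with $e_iV_+$ bounded. Then \eqref{eq:finrank} holds with $\ell_i=2e_iV_+$.

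Every tangent vector is the value of a contact vector field. So there are contact vector fields $Y_1,\dots,Y_m$ that span $TM$ everywhere. Let $\psi_y$ be the time-one flow of $\sum y_iY_i$. Fix a probability density $\rho\in C_c^\infty(\R^m)$ and put
\[
 \mathcal A_tu=\int_{\R^m}(u\circ\psi_{ty})\,\rho(y)\,dy .
\]
The map $(x,y)\mapsto(x,\psi_y(x))$ is a submersion for small $y$, so $\mathcal A_t$ has a smooth kernel for small $t>0$. Also $\mathcal A_tu\to u$ in $L^s$ as $t\to0$, for every $u\in L^s$ and $s<\infty$.

Let $\phi$ be orthogonal to all the $\ell_i$, and apply \eqref{eq:finrank} to $\phi\circ\psi_{ty}^{-1}$. The maps $\psi_{ty}$ preserve $H$ and tend to the identity smoothly. Hence they change horizontal lengths and volumes by factors $1+o(1)$, and $\int\ell_i\,(\phi\circ\psi_{ty}^{-1})=o(1)\|\phi\|_2$. After a change of variables and an integration in $y$, we obtain, for small $t$ and all such $\phi$,
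\begin{equation}\label{eq:averaged}
 (1-2\delta)\int(\mathcal A_tV_+)\phi^2\le\int(\mathcal A_t\alpha)|\nabla\phi|^2+\int(\mathcal A_tV_-)\phi^2+\sigma_t\int\phi^2,
 \qquad\sigma_t\to0 .
\end{equation}
So the smooth pair $\big(\mathcal A_t\alpha+\delta,\ (1-2\delta)\mathcal A_tV_+-\mathcal A_tV_--\sigma_t\big)$ has index at most $k$. Letting $t\to0$ and then $\delta\to0$ proves (a).

For (b), we may assume that $\lambda_k(f)=1$. Take $P=(f^n,f^{n+1})$, fix a small $\tau>0$, and define a smooth positive function $f_t$ by
\[
 f_t^{n+1}=\mathcal A_t(f^{n+1})+\tau^{n+1}.
\]
By Jensen's inequality, $f_t^n\ge\max(\mathcal A_t\alpha,\tau^n)$. The function $\mathcal A_t\min(f^{n+1},1)$ is at most $\min(f_t^{n+1},1)$, and its integral is bounded away from zero. The Poincar\'e inequality therefore gives
\[
 \int\phi^2\le C\int|\nabla\phi|^2+C\int f_t^{n+1}\phi^2,
\]
with $C$ independent of $t$ and $\tau$. Once $\sigma_t\le\tau^{n+1}$, inequality \eqref{eq:averaged} implies
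\[
 (1-2\delta-2C\tau^{n+1})\int f_t^{n+1}\phi^2\le(1+2C\tau)\int f_t^n|\nabla\phi|^2
\]
on a subspace of codimension at most $k$. This bounds $\lambda_k(f_t)$ from below. Let $t$, $\tau$ and $\delta$ tend to $0$, in this order.
\end{proof}

\section{Proof of existence and regularity}

Fix $k\ge1$ and write $\Lambda^*=\Lambda_k^*(M)\in(0,\infty)$. The parameter $\epsilon$ runs over a sequence tending to $0$, and we pass to subsequences without changing the notation.

\subsection{A maximizing sequence}

\begin{proposition}\label{prop:seq}
There are pairs $P_\epsilon=(\alpha_\epsilon,V_\epsilon)$ of index at most $k$, maps $\Phi_\epsilon\in W^{1,p}(M,\R^{m_\epsilon})$ with $|\Phi_\epsilon|\le1$, and smooth positive functions $w_\epsilon$ with the following properties, where $Q_\epsilon=Q_{P_\epsilon}$.
\begin{enumerate}
\item[(i)] $Q_\epsilon(\Phi^j_\epsilon,\phi)=0$ for every component $\Phi_\epsilon^j$ and every $\phi\in W^{1,p}$.
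\item[(ii)] $\int V_\epsilon\to\Lambda^*$, $\int\alpha_\epsilon^q\to\Lambda^*$, and $\big\|\alpha_\epsilon-|\nabla\Phi_\epsilon|^{2n}\big\|_q\to0$.
\item[(iii)] $|V_\epsilon|\le w_\epsilon$ and $\int w_\epsilon(1-|\Phi_\epsilon|^2)\to0$.
\item[(iv)] Either \textup{(A)} $w_\epsilon\ge c>0$ on $M$, or \textup{(B)} $w_\epsilon\to0$ locally uniformly away from one point.
\end{enumerate}
If $M=\Sph$, the measures with densities $\alpha_\epsilon^q$ can be assumed to have center of mass $0$.
\end{proposition}

\begin{proof}
Maximize $F$ over the pairs with
\[
 \alpha\ge\epsilon^n,\qquad |V|\le\epsilon^{-1},\qquad\ind(\alpha,V)\le k.
\]
A maximizing sequence is bounded in $L^q\times L^\infty$. The constraints are closed under weak$^*$ convergence, because $Q_P(\phi)$ is weak$^*$ continuous in $P$ for smooth $\phi$. The functional $F$ is weak$^*$ upper semicontinuous. So a maximizer $P_\epsilon$ exists, and $F(P_\epsilon)\to\Lambda^*$ by Lemma~\ref{lem:smooth}(a). We take $\epsilon$ so small that $F(P_\epsilon)>0$, and drop it from the notation for the moment.

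Let $X$ be the completion of $C^\infty(M)$ for the norm $(\int\alpha|\nabla\phi|^2+\int\phi^2)^{1/2}$. Then $W^{1,p}\subset X\subset W^{1,2}$, so $X$ embeds compactly in $L^2$. There is a $Q$-orthogonal splitting $X=X_-\oplus E\oplus X_+$, where $\dim X_-\le k$, the kernel $E$ is finite-dimensional, and $Q$ is coercive on $X_+$.

Consider the convex set of directions $\dot P=(\dot\alpha,\dot V)\in L^\infty\times L^\infty$ with $\alpha+\dot\alpha\ge\epsilon^n$ and $|V+\dot V|\le\epsilon^{-1}$. The form $Q_{\dot P}(\phi)=\int\dot\alpha|\nabla\phi|^2-\int\dot V\phi^2$ is bounded on $X$. If it is positive definite on $E$, then $Q+tQ_{\dot P}\ge0$ on $E\oplus X_+$ for small $t>0$. In that case $P+t\dot P$ is a competitor, and so $\int(\dot V-\alpha^{1/n}\dot\alpha)\le0$. We apply the separation theorem in the product of $\R$ with the space of quadratic forms on $E$. It gives $\beta\ge0$ and a map $\Phi$ with finitely many components in $E$, not both zero, such that
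\begin{equation}\label{eq:EL}
 \int\dot V\,(\beta-|\Phi|^2)+\int\dot\alpha\,(|\nabla\Phi|^2-\beta\alpha^{1/n})\le0\qquad\text{for all directions }\dot P.
\end{equation}
Suppose that $\beta=0$. The direction $(1,-V)$ gives $\int(1+\alpha)|\nabla\Phi|^2\le0$. Then $E$ contains a nonzero constant, so $V=0$, contradicting $F(P)>0$. We may therefore take $\beta=1$, and \eqref{eq:EL} becomes
\begin{equation}\label{eq:bang}
 V(1-|\Phi|^2)=\epsilon^{-1}\big|1-|\Phi|^2\big|,\qquad\alpha^{1/n}=\max(|\nabla\Phi|^2,\epsilon)\qquad\text{a.e.}
\end{equation}
In particular $\Phi\in W^{1,p}$, and (i) holds. Test (i) with $\Psi=(1-|\Phi|^{-1})_+\Phi$. One has $\langle\nabla\Phi,\nabla\Psi\rangle\ge0$, while $V=-\epsilon^{-1}$ on $\{|\Phi|>1\}$. So this set has measure zero.

By \eqref{eq:hom}, the number $A=\int\alpha_\epsilon^q$ satisfies
\[
 F(P_\epsilon)\le(n+1)(\Lambda^*)^{\frac1{n+1}}A^{\frac n{n+1}}-nA .
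\]
The right-hand side is strictly concave in $A$, with maximum $\Lambda^*$ at $A=\Lambda^*$. Hence $A\to\Lambda^*$, and then $\int V_\epsilon\to\Lambda^*$. With \eqref{eq:bang}, this proves (ii). Next,
\[
 \epsilon^{-1}\int(1-|\Phi_\epsilon|^2)=\int V_\epsilon-\int\alpha_\epsilon|\nabla\Phi_\epsilon|^2=\int V_\epsilon-\int\alpha_\epsilon^q+o(1)\to0 .
\]
So (iii) and (iv)(A) hold with $w_\epsilon=\epsilon^{-1}$.

If $M=\Sph$, transport all the data by an automorphism $\gamma_{a_\epsilon}$ given by Hersch's lemma, with $w_\epsilon$ transformed as a potential. This preserves (i)--(iii). By \eqref{eq:jac}, now $w_\epsilon=c_\epsilon|1-\langle z,a_\epsilon\rangle|^{-p}$ for some constants $c_\epsilon$. We may assume that $a_\epsilon$ converges and that $c_\epsilon$ either stays away from $0$ or tends to $0$. This gives (iv).
\end{proof}

\subsection{Convergence near stable points}

Call an open set $U$ \emph{stable} for a pair $P$ if $Q_P\ge0$ on $C_c^\infty(U)$. By a diagonal argument, we may assume that each member of a countable base of $M$ is either stable for all small $\epsilon$ or unstable for all small $\epsilon$. There cannot be $k+1$ disjoint unstable sets. So all points but at most $k$ have a neighborhood that is stable for all small $\epsilon$. Let $D$ be the set of the exceptional points, together with the point in (iv)(B) if that case occurs.

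We next arrange that the maps converge. Let $e_0,e_1,\dots$ be an orthonormal eigenbasis of the sub-Laplacian of $\theta$. Embed $\R^{m_\epsilon}$ isometrically in $\ell^2$ in such a way that $\int\Phi_\epsilon e_j$ lies in the span of the first $j+1$ coordinate vectors for every $j$. By (ii), $\nabla\Phi_\epsilon$ is bounded in $L^p$, so $\sum_{j\ge N}|\int\Phi_\epsilon e_j|^2\le C/\lambda_N(\theta)$. Thus $\Phi_\epsilon$ is precompact in $L^2(M,\ell^2)$. Since $|\Phi_\epsilon|\le1$, we may assume that
\[
 \Phi_\epsilon\to\Phi\ \text{ in }L^p,\qquad\nabla\Phi_\epsilon\rightharpoonup\nabla\Phi\ \text{ in }L^p .
\]
In case (A), property (iii) gives $|\Phi|=1$. Put $f=|\nabla\Phi|^2$.

We will use the following identity twice. Let $P=(\alpha,V)$ be a pair, let $\eta$ be Lipschitz, and let $u,v$ be bounded $W^{1,p}$ maps to $\ell^2$. Put $\Psi=u-v$ and assume that $Q_P(u,\eta^2\Psi)=0$. Then $Q_P(\Psi,\eta^2\Psi)=-Q_P(u+v,\eta^2\Psi)$, and hence
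\begin{equation}\label{eq:key}
\begin{split}
 Q_P(\eta\Psi)={}&-\int\alpha\eta^2\big(|\nabla u|^2-|\nabla v|^2\big)+\int V\eta^2\big(|u|^2-|v|^2\big)\\
 &-2\int\alpha\eta\,\Psi\cdot\langle\nabla(u+v),\nabla\eta\rangle+\int\alpha|\Psi|^2|\nabla\eta|^2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:conv}
One has $\alpha_\epsilon\to f^n$ in $L^q_{\rm loc}(M\setminus D)$, and $\int V_\epsilon\zeta\to\int f^{n+1}\zeta$ for all $\zeta\in C_c^\infty(M\setminus D)$. The pair $(f^n,f^{n+1})$ has index at most $k$. If $f\not\equiv0$, then $\Phi$ is a $p$-harmonic map to $\Sph^\infty$.
\end{lemma}

\begin{proof}
Let $\eta$ be smooth and supported in an open subset of $M\setminus D$ that is stable for all small $\epsilon$. Apply \eqref{eq:key} to $P_\epsilon$ with $u=\Phi_\epsilon$ and $v=\Phi$. The left-hand side is nonnegative. The last two terms tend to $0$ by H\"older's inequality, since $\Psi\to0$ in $L^p$. The term with $V_\epsilon$ also tends to $0$. In case (A) this follows from (iii), and in case (B) from the uniform convergence $V_\epsilon\to0$ on the support of $\eta$. Using (ii), we obtain
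\[
 \int\eta^2|\nabla\Phi_\epsilon|^p\le\int\eta^2|\nabla\Phi_\epsilon|^{2n}|\nabla\Phi|^2+o(1)
 \le\Big(\int\eta^2|\nabla\Phi_\epsilon|^p\Big)^{1/q}\Big(\int\eta^2|\nabla\Phi|^p\Big)^{2/p}+o(1).
\]
So $\limsup\int\eta^2|\nabla\Phi_\epsilon|^p\le\int\eta^2|\nabla\Phi|^p$. By uniform convexity, $\nabla\Phi_\epsilon\to\nabla\Phi$ in $L^p_{\rm loc}(M\setminus D)$. The convergence of $\alpha_\epsilon$ follows from (ii).

In case (B), the limit of (i) is $\int f^n\langle\nabla\Phi^j,\nabla\phi\rangle=0$ for $\phi\in C_c^\infty(M\setminus D)$. By density we may take $\phi=\Phi^j$, and so $f\equiv0$. Thus $\nabla|\Phi|^2=0$ in both cases. By (iii) and (i),
\[
 \int V_\epsilon\zeta=\int V_\epsilon|\Phi_\epsilon|^2\zeta+o(1)=\int\alpha_\epsilon\langle\nabla\Phi_\epsilon,\nabla(\zeta\Phi_\epsilon)\rangle+o(1)\to\int f^{n+1}\zeta .
\]
It follows that $Q_\epsilon\to Q_{(f^n,f^{n+1})}$ pointwise on $C_c^\infty(M\setminus D)$. So the limiting form has index at most $k$ on that space. Since $D$ has zero $p$-capacity, the same holds on $C^\infty(M)$.

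Finally, let $f\not\equiv0$, so that we are in case (A). Test the equation of $\Phi_\epsilon^i$ with $\phi\Phi_\epsilon^j$, antisymmetrize in $i$ and $j$, and pass to the limit. This gives
\[
 \int f^n\langle\Phi^j\nabla\Phi^i-\Phi^i\nabla\Phi^j,\nabla\phi\rangle=0
\]
for $\phi\in C_c^\infty(M\setminus D)$, and then for all $\phi\in W^{1,p}$. Replace $\phi$ by $\phi\Phi^j$ with $\phi$ smooth and sum over $j$. As $|\Phi|=1$, the result is \eqref{eq:pharm}.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\Phi\colon M\to\Sph^\infty$ be $p$-harmonic and $f=|\nabla\Phi|^2$. If $P=(f^n,f^{n+1})$ has finite index, then $f\in L^s$ for some $s>n+1$, and $\Phi$ is H\"older continuous.
\end{lemma}

\begin{proof}
Every point $x$ has a stable neighborhood. Otherwise each neighborhood of $x$ would support a function with $Q_P<0$. By zero capacity this function could be chosen to vanish near $x$, and we would get infinitely many such functions with disjoint supports. By compactness, all sufficiently small balls are stable.

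Let $B_{2r}$ be such a ball. Let $0\le\zeta\le1$ be Lipschitz, compactly supported in $B_{2r}$, equal to $1$ on $B_r$, with $|\nabla\zeta|\le2/r$. Both the stability inequality and \eqref{eq:pharm} extend to bounded $W^{1,p}$ test functions. Apply \eqref{eq:key} with $u=\Phi$, a constant unit vector $v$, and $\eta=\zeta^{p/2}$. The term with $V$ vanishes, and Young's inequality gives
\[
 \int\eta^2|\nabla\Phi|^p\le6\int|\nabla\Phi|^{p-2}|\Phi-v|^2|\nabla\eta|^2 .
\]
By H\"older's inequality, $\int\zeta^p|\nabla\Phi|^p\le C\int|\Phi-v|^p|\nabla\zeta|^p$. Take $v=\Phi(y)$, average over $y\in B_{2r}$, and use \eqref{eq:SP}. We obtain the reverse H\"older inequality
\[
 \frac1{|B_r|}\int_{B_r}|\nabla\Phi|^p\le C\Big(\frac1{|B_{2r}|}\int_{B_{2r}}|\nabla\Phi|^{p/2}\Big)^2 .
\]
By Gehring's lemma for doubling measures~\cite[Theorem~3.22]{BB}, such an inequality implies $|\nabla\Phi|\in L^{p'}$ for some $p'>p$. The H\"older embedding, applied to $\langle\Phi,e\rangle$ uniformly in the unit vector $e$, finishes the proof.
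\end{proof}

For finite-dimensional spheres, the H\"older continuity of subelliptic $p$-harmonic maps at the critical exponent is due to Haj{\l}asz and Strzelecki~\cite{HS}, without an assumption on the index.

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Lower bound}

Inequality \eqref{eq:gap} is the following CR version of the gluing theorem of~\cite{CE}.

\begin{proposition}\label{prop:glue}
For $a\ge0$ and $b\ge1$, one has $\Lambda_{a+b}(M)\ge\Lambda_a(M)+\Lambda_b(\Sph)$.
\end{proposition}

\begin{proof}
Fix a smooth contact form on $\Sph$ with $\lambda_b=1$. After the Cayley transform and a dilation by a small factor $t$, it becomes $u_t$ times the Heisenberg form, where
\[
 u_t\asymp\frac{t^2}{(t+\varrho)^4}
\]
and $\varrho$ is the distance to the origin. Fix a bounded $\delta$-chart $U$. Fix also $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ on a neighborhood $U'$ of the origin. If $a\ge1$, let $f_0$ be a smooth positive function on $M$ with $\lambda_a(f_0)=1$. If $a=0$, let $f_0$ be the constant defined by $f_0^{n+1}=t^{2n+1}$. In both cases $t^2/\min f_0\to0$. Define a smooth positive $f$, and a quadratic form $\mathcal N$, by
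\[
 f^n=f_0^n+\eta^2u_t^n,\qquad\mathcal N(\phi)=\int f^n|\nabla\phi|^2+\int f^{n+1}\phi^2 .
\]
Below, $t\to0$ with the other data fixed, and all estimates are uniform in $\phi\in C^\infty(M)$.

Let $\phi_M$ be the mean of $\phi$, and regard $\tilde\phi=\phi_M+\eta(\phi-\phi_M)$ as a smooth function on $\Sph$. We have $u_t\le Ct^2$ outside $U'$. So the Poincar\'e inequality on $M$ gives
\begin{equation}\label{eq:glue1}
\begin{split}
 \int_{\Hei}u_t^n|\nabla\tilde\phi|^2&\le e^{2\delta}\int_M\eta^2u_t^n|\nabla\phi|^2+Ct^{2n}\int_M|\nabla\phi|^2\\
 &\le e^{2\delta}\int_M\eta^2u_t^n|\nabla\phi|^2+o(1)\mathcal N(\phi).
\end{split}
\end{equation}
For small $t$, the image of $U'$ in $\Sph$ contains a fixed open set. The Sobolev inequality on $\Sph$ therefore yields
\[
 \Big(\int_\Hei u_t^{n+1}|\tilde\phi|^{2q}\Big)^{1/q}\le C\int_\Hei u_t^n|\nabla\tilde\phi|^2+C\int_{U'}u_t^{n+1}\phi^2\le C\mathcal N(\phi).
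\]
Since $u_t\ge ct^2$ on $U'$, the left-hand side is at least $ct^{2n}\int_{U'}\phi^2$. Using the Poincar\'e inequality once more, we get
\begin{equation}\label{eq:glue2}
 t^{2n}\int_M\phi^2\le C\mathcal N(\phi).
\end{equation}

For $x,y\ge0$ one has $(x+y)^q\le e^\delta\max(x,y)^q+C_\delta\min(x,y)^q$. Hence
\[
 f^{n+1}\le e^\delta\big(f_0^{n+1}+u_t^{n+1}1_{U'}\big)+R_t,\qquad R_t=C\min(f_0,u_t)^{n+1}1_U+Ct^{2n+2}.
\]
If $a\ge1$, then $R_t\to0$ in $L^{n+1}$, and $\int R_t\phi^2=o(1)\mathcal N(\phi)$ by the Sobolev inequality on $M$. If $a=0$, then $R_t+f_0^{n+1}\le Ct^{2n+1}$, and $\int(R_t+f_0^{n+1})\phi^2=o(1)\mathcal N(\phi)$ by \eqref{eq:glue2}.

Now impose $b$ linear conditions on $\phi$ so that $\int_\Hei u_t^{n+1}\tilde\phi^2\le\int_\Hei u_t^n|\nabla\tilde\phi|^2$. If $a\ge1$, impose $a$ more so that $\int f_0^{n+1}\phi^2\le\int f_0^n|\nabla\phi|^2$. Together with \eqref{eq:glue1}, this gives
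\[
 \int f^{n+1}\phi^2\le e^{3\delta}\int f^n|\nabla\phi|^2+o(1)\mathcal N(\phi).
\]
Thus $\liminf_{t\to0}\lambda_{a+b}(f)\ge e^{-3\delta}$. On the other hand, $f^{n+1}\ge f_0^{n+1}+u_t^{n+1}1_{U'}$, and $\int_{U'}u_t^{n+1}$ tends to the volume of the chosen form on $\Sph$. Let $\delta\to0$ and take the supremum over the chosen forms.
\end{proof}

\subsubsection{Upper bound}\label{sec:upper}

We return to the sequence of Proposition~\ref{prop:seq} and its limit $f=|\nabla\Phi|^2$.

\begin{lemma}\label{lem:alt}
At least one of the following holds.
\begin{enumerate}
\item[(1)] $\int f^{n+1}\ge\Lambda_k^*(M)$.
\item[(2)] There are integers $k_0,\dots,k_l\ge0$ with $\sum k_i\le k$ and $k_1\ge1$ such that
\[
 \Lambda_k^*(M)\le\Lambda_{k_0}^*(M)+\sum_{i=1}^l\Lambda_{k_i}^*(\Sph).
\]
If $M=\Sph$, then moreover $k_i<k$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\{x_1,\dots,x_l\}$. For small $\delta$, choose disjoint $\delta$-charts $U_i$ around $x_i$, of diameter at most $\delta$, with $\int_{\bigcup U_i}f^{n+1}\le\delta$. Choose smooth functions $\chi_0,\dots,\chi_l\colon M\to[0,1]$ with disjoint supports and $\|\nabla\chi_i\|_p\le\delta$ as follows. The function $\chi_0$ vanishes near $D$ and equals $1$ outside $\bigcup U_i$. For $i\ge1$, the function $\chi_i$ equals $1$ near $x_i$ and has compact support in $U_i$.

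Let $P^i=(P_\epsilon)_{\chi_i}$ be the pairs of Lemma~\ref{lem:cut}, with potentials $V^i$ and indices $k_i$. Then $\sum k_i\le k$. We may assume that the $k_i$ do not depend on $\epsilon$, nor on $\delta$ along a sequence $\delta\to0$. The function $1-\sum\chi_i^2$ belongs to $C_c^\infty(M\setminus D)$ and vanishes outside $\bigcup U_i$. By Lemmas~\ref{lem:cut} and~\ref{lem:conv}, for $\epsilon$ small depending on $\delta$,
\begin{equation}\label{eq:split}
 \Lambda^*=\sum_{i=0}^l\int V^i+O(\delta),\qquad
 \Lambda^*\le\sum_{i=0}^lF(P^i)+O(\delta),\qquad
 F(P^0)=\int f^{n+1}+O(\delta).
\end{equation}
By \eqref{eq:local}, $F(P^i)\le e^{(n+1)\delta}\Lambda_{k_i}^*(\Sph)$ for $i\ge1$. If $k_i=0$ for all $i\ge1$, then \eqref{eq:split} gives (1). Otherwise we may assume that $k_1\ge1$. The inequality in (2) then follows from \eqref{eq:split} and $F(P^0)\le\Lambda_{k_0}^*(M)$.

It remains to exclude $k_1=k$ when $M=\Sph$. In that case the other indices vanish, so $\int V^i\le0$ for $i\ne1$. The measure with density $\alpha_\epsilon^q$ has center of mass $0$, so the small set $U_1$ carries at most $2/3$ of its mass. Applying \eqref{eq:hom} to $P^1$, we obtain
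\[
 \Lambda^*\le\int V^1+O(\delta)\le(2/3)^{1/q}\Lambda^*+O(\delta).
\]
This is impossible for small $\delta$.
\end{proof}

We now prove by induction on $k$ that
\begin{equation}\label{eq:equal}
 \Lambda_k^*(M)=\Lambda_k(M),
\end{equation}
first for $M=\Sph$ and then for arbitrary $M$. The case $k=0$ is trivial.

Suppose that alternative (1) holds. Then $f\not\equiv0$, and $\lambda_k(f)\ge1$ by Lemma~\ref{lem:conv}. By Lemma~\ref{lem:smooth}(b),
\[
 \Lambda_k^*(M)\le\int f^{n+1}\le\overline\lambda_k(f)\le\Lambda_k(M)\le\Lambda_k^*(M).
\]
So \eqref{eq:equal} holds, $\lambda_k(f)=1$, and $f\theta$ is a maximizer. By Lemmas~\ref{lem:conv} and~\ref{lem:reg}, it has all the properties listed in Theorem~\ref{thm:main}.

Suppose that alternative (2) holds. Then \eqref{eq:equal} is already known for every term on its right-hand side. Put $b=k_1$. Repeated use of Proposition~\ref{prop:glue} gives
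\[
 \Lambda_k^*(M)\le\Lambda_{k_0}(M)+\sum_{i\ge1}\Lambda_{k_i}(\Sph)\le\Lambda_{k-b}(M)+\Lambda_b(\Sph)\le\Lambda_k(M)\le\Lambda_k^*(M).
\]
Again \eqref{eq:equal} holds. In addition, $\Lambda_k(M)=\Lambda_{k-b}(M)+\Lambda_b(\Sph)$ with $1\le b\le k$, and $b<k$ if $M=\Sph$.

The strict inequalities assumed in Theorem~\ref{thm:main} thus rule out (2), and the theorem is proved. \qed

\section{Proofs of applications}

\subsection{The first eigenvalue}

By Theorem~\ref{thm:main}, Corollary~\ref{cor:first} reduces to the equality $\Lambda_1(\Sph)=(2\pi n)^{n+1}$. This is the CR version of Hersch's inequality~\cite{Kok}; we recall the argument to fix the constant. For $\theta=\frac12\sum(x_jdy_j-y_jdx_j)$, the metric on $H$ is the Euclidean one, the volume is $\pi^{n+1}$, and $\lambda_1=2n$. The inclusion $\Sph\subset\R^{2n+2}$ has squared horizontal gradient $2n$. Hence $\int|\nabla\gamma|^p=(2\pi n)^{n+1}$ for every automorphism $\gamma$. If $\lambda_1(f)=1$, choose $\gamma$ with $\int\gamma f^{n+1}=0$. Then
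\[
 \int f^{n+1}\le\int f^n|\nabla\gamma|^2\le2\pi n\Big(\int f^{n+1}\Big)^{1/q},
\]
that is, $\overline\lambda_1(f)\le(2\pi n)^{n+1}$. \qed

\subsection{Deforming the three-sphere}

From now on $n=1$, and $J_0$ denotes the standard structure of $\Sph=\Sph^3$.

\begin{lemma}\label{lem:inner}
For every $\sigma>0$ there are smooth CR structures $J_m$ on the standard contact sphere such that $\dist(J_m,J_0)\le\sigma$ and
\[
 \liminf_{m\to\infty}\Lambda_b(\Sph^3,J_m)\ge(1+\sigma^2)\,\Lambda_b(\Sph^3,J_0)\qquad\text{for all }b\ge1 .
\]
\end{lemma}

\begin{proof}
Let $L=2(z_2\partial_{\bar z_1}-z_1\partial_{\bar z_2})$. Its real and imaginary parts are divergence free and form an orthonormal frame of $H$. So $|\nabla\phi|^2=|L\phi|^2$ for real $\phi$. For $h\in C^\infty(\Sph^3,\C)$, set
\[
 |\nabla\phi|_h^2=\sqrt{1+|h|^2}\,|L\phi|^2+\operatorname{Re}\big(h\,(L\phi)^2\big).
\]
This quadratic form has eigenvalues $\sqrt{1+|h|^2}\pm|h|$, whose product is $1$. It is therefore the squared horizontal gradient for a CR structure with the same contact form and volume form. This structure is at distance at most $\sup|h|$ from $J_0$.

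By the theorem of Aleksandrov~\cite{Ale} and L{\o}w~\cite{Low}, there is a nonconstant bounded holomorphic function $G$ on the unit ball of $\C^2$ whose radial limits have modulus $1$ almost everywhere. Its powers $G^m$ are bounded in the Hardy space and tend to $0$ pointwise in the ball. Hence $G^m\rightharpoonup0$ in $L^2(\Sph^3)$. Put $h_m(z)=\sigma G(r_mz)^m$, with $r_m<1$ so close to $1$ that $\|h_m-\sigma G^m\|_2\to0$. Then $h_m$ is smooth and
\[
 Lh_m=0,\qquad|h_m|\le\sigma,\qquad|h_m|\to\sigma\ \text{ in }L^2,\qquad h_m\rightharpoonup0\ \text{ in }L^2 .
\]
Let $J_m$ be the corresponding structures, and put $s=\sqrt{1+\sigma^2}$.

Fix a smooth $f>0$. We claim that if $\phi_m\rightharpoonup\phi$ in $W^{1,2}$, then
\begin{equation}\label{eq:liminf}
 \liminf\int f|\nabla\phi_m|_{h_m}^2\ge s\int f|\nabla\phi|^2 .
\end{equation}
Let $\psi$ be smooth. Since $\phi_m\to\phi$ in $L^2$ and $Lh_m=0$,
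\[
 \int fh_m\,L\phi_m\,L\psi=-\int h_m\,\phi_m\,L(fL\psi)\to0,\qquad\text{and also}\qquad\int fh_m(L\psi)^2\to0 .
\]
Expanding $\int f|\nabla(\phi_m-\psi)|_{h_m}^2\ge0$, we find
\[
 \liminf\int f|\nabla\phi_m|_{h_m}^2\ge s\int f\big(2\langle\nabla\phi,\nabla\psi\rangle-|\nabla\psi|^2\big).
\]
Letting $\psi\to\phi$ in $W^{1,2}$ proves \eqref{eq:liminf}.

The first $b+1$ orthonormal eigenfunctions of $(J_m,f\theta)$ are bounded in $W^{1,2}$. Along a subsequence they converge weakly in $W^{1,2}$ and strongly in $L^2$ to an orthonormal family. Applying \eqref{eq:liminf} on its span gives $\liminf\lambda_b(J_m,f)\ge s\,\lambda_b(J_0,f)$. The volume is unchanged and $f$ is arbitrary, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

By \eqref{eq:cont} and \eqref{eq:equal}, each $\Lambda_j(M,J)$ is continuous in $J$. So the set in question is open. To prove that it is dense, fix $J$ and $\sigma>0$.

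By Lemma~\ref{lem:inner}, there are $\kappa>0$ and a structure $J_*$ on $\Sph^3$ with $\dist(J_*,J_0)\le\sigma$ and
\[
 \Lambda_b(\Sph^3,J_*)\ge\Lambda_b(\Sph)+2\kappa,\qquad1\le b\le k .
\]
Cut off almost optimal pairs near the pole of the Cayley transform, using Lemma~\ref{lem:cut}. We obtain pairs $S_1,\dots,S_k$ for the structure $J_*$, supported in a compact set $K\subset\Hei$, with
\[
 \ind S_b\le b,\qquad F(S_b)\ge\Lambda_b(\Sph)+\kappa .
\]

Let $N$ be large and $\delta$ small; they are fixed below. Choose disjoint $\sigma$-charts $U_1,\dots,U_N$ in $(M,J)$. For each $i$, choose a smooth $\chi_i\colon M\to[0,1]$ with $\|\nabla\chi_i\|_p\le\delta$ that equals $1$ outside $U_i$ and vanishes on a neighborhood $U_i'$ of the origin of $U_i$. A Heisenberg dilation carries $K$ onto a compact set $K_i\subset U_i'$. It carries $J_*$ to a structure on $U_i$ at distance at most $2\sigma$ from $J$.

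In dimension three, CR structures are the sections of a bundle of hyperbolic planes, and there is no integrability condition. Interpolating along geodesics in the fibers, we obtain a smooth structure $J'$ with $\dist(J',J)\le2\sigma$. It agrees with the dilated $J_*$ near each $K_i$, and with $J$ outside $\bigcup U_i'$. In particular,
\[
 \Lambda_k(M,J')\le C_0:=e^{4\sigma}\Lambda_k(M,J),
\]
and $C_0$ depends neither on $N$ nor on $\delta$.

Let $1\le b\le k$. If $b<k$, take a smooth contact form $f\theta$ on $(M,J')$ with $\lambda_{k-b}(f)=1$ and $\int f^2\ge\Lambda_{k-b}(M,J')-\delta$, and put $P=(f,f^2)$. If $b=k$, put $f=0$ and $P=(0,0)$. For some $i$ we have $\int_{U_i}f^2\le C_0/N$. By Lemma~\ref{lem:cut}, the pair $P_{\chi_i}$ has index at most $k-b$, vanishes on $U_i'$, and satisfies
\[
 F(P_{\chi_i})\ge\Lambda_{k-b}(M,J')-2C_0/N-C\delta,
\]
where $C$ depends only on $C_0$. Add to it the copy of $S_b$ supported in $K_i$. The index of the sum is at most $k$. The values of $F$ add, because the supports are disjoint. By \eqref{eq:equal},
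\[
 \Lambda_k(M,J')\ge\Lambda_{k-b}(M,J')+\Lambda_b(\Sph)+\kappa-2C_0/N-C\delta .
\]
Choose $N$ and $\delta$ so that $2C_0/N+C\delta<\kappa$. Then \eqref{eq:gap} is strict for $J'$, which proves density. The last assertion follows from Theorem~\ref{thm:main}, since a finite intersection of open dense sets is open and dense. \qed

\appendix
\section{Finiteness of the relaxed supremum}

The known CR eigenvalue bounds concern positive densities, whereas our potentials change sign. We give a direct argument in the spirit of~\cite{Kor,GNS}. The dependence on $k$ is not optimal.

\begin{lemma}\label{lem:two}
There are constants $c,C>0$, depending only on $(M,J,\theta)$, with the following property. For every $V\in L^1$ with $\int V>0$, there are Lipschitz functions $\chi_1,\chi_2\colon M\to[0,1]$ such that
\[
 \chi_1\chi_2=0,\qquad\|\nabla\chi_i\|_p\le C,\qquad\int V\chi_i^2\ge c\int V .
\]
\end{lemma}

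\begin{proof}
Since the volume is doubling, there are constants $N$ and $A$ such that, for every $r\le\diam M$, we can write $1=\sum\psi_j^2$ as follows. Each $\psi_j\ge0$ is $A/r$-Lipschitz and is supported in a ball of radius $r/2$, and at most $N$ of them are not identically zero on any given ball of radius $2r$.

Call $\chi\colon M\to[0,1]$ an \emph{$r$-bump} if it is $(A+2)/r$-Lipschitz and is supported in a closed ball of radius $r$. The norms $\|\nabla\chi\|_p$ of all bumps are uniformly bounded. Normalize $\int V=1$, put $c=1/(2N+1)$, and let $m(r)$ be the supremum of $\int V\chi^2$ over all $r$-bumps. Then $m(\diam M)\ge1$, and $m(r)\to0$ as $r\to0$. So there is an $r\le\diam M$ with $m(r/2)<2c\le m(r)$.

Let $\chi_1$ be an $r$-bump, supported in a ball centered at $x$, with $\int V\chi_1^2\ge c$. Put
\[
 \vartheta=\frac\pi2\min\big\{1,\ (d(x,\cdot)/r-1)_+\big\},\qquad\chi_2=\sin\vartheta .
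\]
Then $\chi_1\chi_2=0$ and $\|\nabla\chi_2\|_p\le C$. The function $1-\chi_2^2=\sum(\psi_j\cos\vartheta)^2$ is a sum of at most $N$ squares of $r/2$-bumps. Hence $\int V\chi_2^2\ge1-2cN=c$.
\end{proof}

\begin{proposition}\label{prop:finite}
$\Lambda_k^*(M)<\infty$ for every $k$.
\end{proposition}

\begin{proof}
Let $P=(\alpha,V)$ have index at most $k$ and $\int V>0$. Apply Lemma~\ref{lem:two} to $V$, then to $V\chi_1^2$ and $V\chi_2^2$, and so on, and multiply the functions obtained along each branch. After $j$ steps we have $2^j$ Lipschitz functions $\chi$ with pairwise products zero, $\|\nabla\chi\|_p\le jC$, and $\int V\chi^2\ge c^j\int V$. They are $Q_P$-orthogonal, and they can be approximated by smooth functions uniformly and in $W^{1,p}$. If $2^j>k$, one of them must satisfy $Q_P(\chi)\ge0$. For this one,
\[
 c^j\int V\le\int\alpha|\nabla\chi|^2\le j^2C^2\|\alpha\|_q .
\]
This is \eqref{eq:hom} with a finite constant.
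\end{proof}

\end{document}
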